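\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rp}{\rho^{(2)}}
\newcommand{\rt}{\rho^{(2)}_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An exact pair correlation criterion for number rigidity in random point fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which structure factors $S$ force a translation invariant point process on $\R^d$ to be number rigid. A process that has a pair correlation function is number rigid if (a) $1/S$ is not integrable near the origin, or (b) $1/S$ has a singularity of infinite order at some wave vector. For $d\ge2$, condition (b) produces rigidity that linear statistics cannot detect, and it does not require superhomogeneity. It holds, for instance, if $S$ is smooth and vanishes on a piece of a hypersurface. Conversely, let $S=1+\hat h\ge0$, where $h$ has integrable power-law decay. If (a) and (b) both fail, then at every large intensity there is a translation invariant process with structure factor exactly $S$ which is not number rigid.
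\end{abstract}

\section{Introduction}

A point process $\Pi$ on $\R^d$ is a random locally finite set of particles. Given a bounded region $\Lambda$, one may ask how much the particles outside $\Lambda$ reveal about the number $N_\Lambda$ of particles inside. For the Poisson process they reveal nothing. Following Ghosh and Peres \cite{GP}, a process is called \emph{number rigid} if they determine $N_\Lambda$ almost surely, for every bounded Borel set $\Lambda$. Examples include one dimensional jellium \cite{AM}, the Ginibre ensemble and the zeros of the planar Gaussian analytic function \cite{GP}.

Ghosh and Lebowitz \cite{GL} showed that rigidity can be deduced from the truncated pair correlation function $\rt$ alone. Their theorem concerns superhomogeneous processes, those with $\var N_\Lambda=o(|\Lambda|)$. Such a process is number rigid if $|\rt(x)|\le C(1+|x|)^{-2}$ in $d=1$, or if $|\rt(x)|\le C(1+|x|)^{-4-\eps}$ in $d=2$. They also noted that, by the work of Peres and Sly \cite{PS}, superhomogeneity and decay do not suffice when $d\ge3$.

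Later criteria are phrased in terms of the structure factor $S$, and go back to Kolmogorov's interpolation theorem; see Bufetov, Dabrowski and Qiu \cite{BDQ}. The closest to ours is that of Lachi\`eze-Rey \cite{LR1}: in any dimension, a process is number rigid if $1/S$ is not integrable near the origin. This contains the theorem of \cite{GL}, and it underlies the recent rigidity results of \cite{LR3,LK}. It is also known that the entire configuration in $\Lambda$ is determined if $S$ vanishes on an open set, or on a uniqueness set for the relevant entire functions \cite{GL2,LR2}.

All these criteria establish \emph{linear} rigidity, in which $N_\Lambda$ is a limit of linear statistics of the outside configuration. The necessary conditions in \cite{LR1} also concern linear rigidity. Other mechanisms are known for particular models \cite{PS,KL,Bj2}, but they use much more than the pair correlation. This leaves two questions. Can the pair correlation force number rigidity when linear rigidity fails? And for which pair correlations does a non-rigid process actually exist?

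We answer both questions. The answer to the first is yes in every $d\ge2$ (Theorem \ref{t1}). The proof uses the fact that particles are points, together with a transcendence theorem of Ax. The resulting criterion is exact: if a structure factor with summable correlations does not satisfy it, then it belongs to a non-rigid process (Theorem \ref{t2}).

\section{The structure factor and its poles}

Our processes are simple and translation invariant, with intensity $\rho>0$ and locally finite second moments. Ergodicity is not assumed. A periodic process is covered by translating it uniformly over a period cell. We identify configurations with counting measures, and write $\Pi(f)=\sum_{x\in\Pi}f(x)$, $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$ and $B_r=\{|x|<r\}$.

The pair measure $\rp$ is defined by
$\E\sum_{x\ne y\in\Pi}F(x,y-x)=\iint F(x,v)\,dx\,\rp(dv)$.
We put $\rt=\rp-\rho^2dx$, and identify it with its density when it has one. The covariance measure is $G=\rho\delta_0+\rt$. Its Fourier transform is the \emph{spectral measure} $\Sigma\ge0$, and
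\begin{equation}\label{var}
\var\Pi(f)=(2\pi)^{-d}\int|\hat f|^2\,d\Sigma
\end{equation}
for Schwartz $f$ and for bounded $f$ of compact support. Both $|G|$ and $\Sigma$ are uniformly bounded on unit balls \cite[Chapter 8]{DV}. The \emph{structure factor} $S$ is the density of the absolutely continuous part of $\Sigma/\rho$. Thus $S=1+\hat h$ if $\rt=\rho h$ with $h\in L^1$, and in that case superhomogeneity means $S(0)=0$.

As in \cite{LR1}, we call $k_0\in\R^d$ a \emph{pole} if $1/S$ is not integrable on any neighbourhood of $k_0$. The pole has \emph{infinite order} if
\[
\int_{|k-k_0|<\eps}\frac{|k-k_0|^{2n}}{S(k)}\,dk=\infty\qquad\text{for all }n\ge0\text{ and }\eps>0 .
\]
An accumulation point of poles is a pole of infinite order.

\begin{theorem}\label{t1}
A translation invariant point process on $\R^d$, $d\ge1$, is number rigid in each of the following cases:
\begin{itemize}
\item[(a)] the origin is a pole;
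\item[(b)] there is a pole of infinite order, and $\rp$ gives zero mass to every affine hyperplane (for example, $\rp$ has a density).
\end{itemize}
\end{theorem}

Case (a) is the criterion of \cite{LR1}. In $d=1$, case (b) also follows from the linear theory of \cite{LR1,LR2}. The new statement is (b) for $d\ge2$.

For the converse, let $\|h\|_*=\sum_{z\in\Z^d}\sup_{z+[0,1]^d}|h|$. This is finite whenever $|h(x)|\le C(1+|x|)^{-d-\eps}$.

\begin{theorem}\label{t2}
Let $h$ be a real even Borel function with $\|h\|_*<\infty$ and $S=1+\hat h\ge0$. Suppose that the origin is not a pole and that no pole has infinite order. Then for every sufficiently large $\rho$ there is a translation invariant point process with intensity $\rho$ and $\rt=\rho h$ which is not number rigid.
\end{theorem}

For any $S=1+\hat h\ge0$ with $\|h\|_*<\infty$, the two theorems give the following equivalence.
\begin{quote}
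\emph{All translation invariant processes with $\rt=\rho h$, whatever their intensity $\rho$, are number rigid if and only if $1/S$ has a pole at the origin or a pole of infinite order.}
\end{quote}

In terms of decay hypotheses like those of \cite{GL}, we obtain the following.

\begin{corollary}\label{cor}
Suppose that $|\rt(x)|\le C(1+|x|)^{-d-j}$, where $j\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $d=j$, the process is number rigid provided that $S(0)=0$ or $S$ has infinitely many zeros.
\item[(ii)] If $d>j$, it is number rigid provided that $S$ vanishes on some nonempty smooth submanifold of codimension $j$, however small.
\end{itemize}
\end{corollary}

\section{Rigidity in all dimensions}

We prove Theorem \ref{t1}. Fix a bounded Borel set $\Lambda$. Let $X=\Pi\cap\Lambda$, and let $X'$ be a conditionally independent copy of $X$ given $\Pi\setminus\Lambda$. Then $\Pi'=X'\cup(\Pi\setminus\Lambda)$ has the same law as $\Pi$. It suffices to show that $|X|=|X'|$ almost surely. Let $\nu=X-X'=\Pi-\Pi'$, a signed measure.

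\noindent\textbf{Linear statistics}

This step is a form of the duality used in \cite{LR1}. For an event $\mathcal E$, the finite signed measure $\E[1_{\mathcal E}\nu]$ has bounded support, so its Fourier transform $\psi_{\mathcal E}$ is entire on $\C^d$. Since $\E|\nu(f)|^2\le4\var\Pi(f)$, Parseval's formula and \eqref{var} give
\[
\Big|\int g\,\overline{\psi_{\mathcal E}}\,dk\Big|\le C\|g\|_{L^2(\Sigma)}
\]
for every Schwartz function $g$. By the Riesz representation theorem, $\psi_{\mathcal E}\,dk=w\,d\Sigma$ for some $w\in L^2(\Sigma)$. Hence $\psi_{\mathcal E}=\rho wS$ almost everywhere, and, with the convention $0/0=0$,
\begin{equation}\label{energy}
\int_{\R^d}\frac{|\psi_{\mathcal E}(k)|^2}{S(k)}\,dk<\infty .
\end{equation}
In particular $\psi_{\mathcal E}$ vanishes at every pole. In case (a) this says that $\E[1_{\mathcal E}(|X|-|X'|)]=0$ for all $\mathcal E$, and we are done.

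In case (b), let $k_0$ be a pole of infinite order. We use three standard facts of local analytic geometry \cite{GR}. First, the ring of holomorphic germs at $k_0$ is Noetherian, so the ideal generated by all the $\psi_{\mathcal E}$ is generated by finitely many of them, $\psi_1,\dots,\psi_l$. Second, if $k_0$ were an isolated common zero of these in $\C^d$, the Nullstellensatz would give $|k-k_0|^{2n}\le C\sum_i|\psi_i(k)|^2$ near $k_0$ for some $n$. By \eqref{energy}, the pole would then have finite order. So the common zero set has positive dimension at $k_0$. Third, such a set contains the image of a non-constant holomorphic map $\gamma$ of the unit disk, with $\gamma(0)=k_0$.

Each $\psi_{\mathcal E}\circ\gamma$ vanishes near $0$, and hence on the whole disk. As $\mathcal E$ is arbitrary, $\hat\nu(\gamma(t))=0$ almost surely for each $t$. By continuity in $t$, almost surely
\begin{equation}\label{expsum}
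\sum_{x\in X}e_x\equiv\sum_{x\in X'}e_x,\qquad\text{where } e_x(t)=\exp(-ix\cdot\gamma(t)).
\end{equation}

\noindent\textbf{Exponential sums along a curve}

We use the following theorem of Ax \cite[statement (SP)]{Ax}: \emph{if $y_1,\dots,y_n\in t\,\C[[t]]$ are linearly independent over $\Q$, then $\C(t,y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n$ over $\C(t)$.}

\begin{lemma}\label{cosets}
For every non-constant holomorphic map $\gamma$ from the disk to $\C^d$, there is a $\Q$-linear subspace $H\subset\R^d$ with the following properties. It is contained in a countable union of affine hyperplanes. Whenever a finite sum $\sum c_xe_x$, with $c_x\in\C$, vanishes identically, so does its part over each coset of $H$.
\end{lemma}

\begin{proof}
The set $V_0=\{x\in\R^d:x\cdot\gamma\text{ is constant}\}$ is a proper real subspace. Let $a_1,\dots,a_m\in\R^d$, $m\ge0$, be linearly independent over $\Q$ modulo $V_0$. Apply Ax's theorem to $y_j=-ia_j\cdot(\gamma-\gamma(0))$. These functions lie in the field generated over $\C$ by the $d$ coordinates of $\gamma$. Therefore
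\[
m-\trdeg_\C\C(e_{a_1},\dots,e_{a_m})\le d .
\]
Choose $m$ and $a_1,\dots,a_m$ to maximize the integer on the left, and put
\[
H=V_0+\Q a_1+\dots+\Q a_m .
\]
This is a countable union of translates of $V_0$. The field $F=\C(e_x:x\in H)$ is algebraic over $\C(e_{a_1},\dots,e_{a_m})$. By maximality, if $b_1,\dots,b_n$ are linearly independent over $\Q$ modulo $H$, then $e_{b_1},\dots,e_{b_n}$ are algebraically independent over $F$.

Now suppose that $\sum c_xe_x\equiv0$. The points $x$ that occur generate a free abelian subgroup of the $\Q$-vector space $\R^d/H$. Let $b_1,\dots,b_n$ represent a basis of it. Then $\sum c_xe_x$ is a Laurent polynomial in $e_{b_1},\dots,e_{b_n}$ with coefficients in $F$, and its monomials correspond to the cosets of $H$. By algebraic independence, every coefficient vanishes.
\end{proof}

The set $H$ is deterministic, and $\rp(H)=0$ by hypothesis. Hence almost surely no two distinct points of $\Pi$ lie in the same coset of $H$, and the same is true of $\Pi'$. So each coset contributes at most one term to each side of \eqref{expsum}. A single exponential does not vanish. By Lemma \ref{cosets}, a coset therefore contains a point of $X$ if and only if it contains a point of $X'$. Thus $|X|=|X'|$, and Theorem \ref{t1} is proved. \qed

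\noindent\textbf{Power-law decay of correlations}

We deduce Corollary \ref{cor}. If $S(k_0)=0$ and $0<|p|\le1/2$, then, since $S\ge0$,
\begin{align*}
S(k_0+p)&\le S(k_0+p)+S(k_0-p)-2S(k_0)\\
&\le C\int\frac{1-\cos(p\cdot x)}{(1+|x|)^{d+j}}\,dx\le C|p|^j\log\frac1{|p|}.
\end{align*}
The reciprocal of the last expression is not integrable near $0$ in $\R^j$. When $d=j$, every zero of $S$ is therefore a pole. The zeros lie in a bounded set, because $S\to1$ at infinity, so they accumulate if there are infinitely many. When $d>j$, integration in the normal directions shows that every point of the submanifold is a pole, and again the poles accumulate. Theorem \ref{t1} applies in both cases. \qed

\begin{remark}\label{nonlinear}
\textup{The rigidity in case (b) need not be linear. For $d\ge2$ take
\[
S(k)=\frac{(1-|k|^2)^2}{(1-|k|^2)^2+e^{-|k|^2}} .
\]
Here $S-1$ is a Schwartz function and $S(0)=1/2$. Processes with $\Sigma=\rho S\,dk$ exist (Remark \ref{exist}), and all of them are number rigid by Corollary \ref{cor}. Let $\Lambda$ be any open ball, and let $\mu=\varphi+\Delta\varphi$ with $\varphi\in C_c^\infty(\Lambda)$ and $\int\varphi=1$. Then $\int|\hat\mu|^2/S<\infty$. For every test function $f$ equal to $1$ on $\Lambda$, the Cauchy--Schwarz inequality gives $1=|\int f\mu|^2\le C\var\Pi(f)$. So $N_\Lambda$ cannot be approximated in $L^2$ by linear statistics of the outside configuration.}
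\end{remark}

\begin{remark}
\textup{Suppose, in case (b), that the poles contain a real analytic arc lying in no affine hyperplane, as in the last example. We may take its complexification for $\gamma$. Then $V_0=\{0\}$, and two points matched by the proof satisfy $e_x\equiv e_{x'}$, so they coincide. In this situation the outside determines the whole configuration in $\Lambda$.}
\end{remark}

\begin{remark}
\textup{The hypothesis on $\rp$ in (b) cannot be dropped when $d\ge2$. The union of a Poisson process with its translate by $v\neq0$ is not number rigid, although $S(k)=1+\cos(k\cdot v)$ gives whole hyperplanes of poles.}
\end{remark}

\section{Non-rigid processes with prescribed correlations}

We prove Theorem \ref{t2} by superposing three independent processes. The first is non-rigid, and its spectrum is dominated by a multiple of $S$. The second supplies the missing spectrum at small wave vectors. The third makes the total exact at large wave vectors.

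We say that a process has \emph{spectral density} $s$ if $\Sigma=s\,dk$. Let $\A$ be the space of functions $f=\hat h_1+h_2$, where $h_1,h_2$ are real, even and Borel, with finite norm
\[
\|f\|_\A=\inf\{\|h_1\|_*+\|h_2\|_*:\ f=\hat h_1+h_2\}\ \ge\ \sup|f| .
\]
Fix $K$ such that $S\ge1/2$ outside $B_K$.

\noindent\textbf{Averaging over scales and rotations}

Let $\zeta$ have a smooth density, supported in $[1,2]$ and symmetric about $3/2$. Let $O$ be an independent uniform orthogonal matrix. For $a>0$ put $\lambda=a\zeta^{1/d}$ and $\lambda'=a(3-\zeta)^{1/d}$. Suppose that $Z_{\lambda,O}$ is a family of translation invariant processes of intensity $c\lambda^d$. Its \emph{average at scale $a$} is the union of $Z_{\lambda,O}$ and $Z_{\lambda',O}$, taken independently given $(\zeta,O)$. The conditional intensity $3ca^d$ is not random, so the average has spectral measure $2\,\E\,\Sigma_{Z_{\lambda,O}}$.

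\begin{lemma}\label{average}
Let $Z$ be a process with $\Sigma_Z(B_1)=0$ and $\rp_Z(B_r)\le Cr^d$ for $r\le1$. For the average of $\lambda^{-1}OZ$ at scale $a$, the function $\rt$ is bounded and decays faster than any power, and the spectral density vanishes on $B_a$. If $\rp_Z$ vanishes near the origin, then $\rt$ is a Schwartz function.
\end{lemma}

\begin{proof}
Let $G_0=\rp_Z-\rho_Z^2\,dx$. Then $|G_0|(B_r)\le Cr^d$ for all $r>0$. The corresponding measure for $\lambda^{-1}OZ$ is $\lambda^d$ times the image of $G_0$. Averaging in polar coordinates, we find a radial $w\in C_c^\infty(\R^d\setminus\{0\})$ such that
\[
\rt(x)=|x|^{-d}\int w(y/|x|)\,G_0(dy)=(2\pi)^{-d}\int\hat w(|x|k)\,\Sigma_Z(dk).
\]
The first expression is bounded, and it is constant for small $x$ if $\rp_Z$ vanishes near $0$. The second is smooth for $x\ne0$ and decays rapidly with all its derivatives, since $\Sigma_Z(B_1)=0$. Finally, the spectral measure of $\lambda^{-1}OZ$ vanishes on $B_\lambda\supset B_a$.
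\end{proof}

\noindent\textbf{The non-rigid component}

\begin{lemma}\label{seed}
Under the hypotheses of Theorem \ref{t2}, there is a process $\Pi_1$ which is not number rigid, and whose intensity $\rho_1$ and spectral density $s_1$ satisfy $s_1-\rho_1\in\A$ and $s_1\le C_1S$.
\end{lemma}

\begin{proof}
\emph{Step 1: two coupled fields of bits.} Let $0\le t\le1$ be an even Borel function on $[-\pi,\pi]^d$ with $1/t$ integrable. Let $(b_z)_{z\in\Z^d}$ be independent and uniform on $\{0,1\}$. Let $W$ be an independent centred stationary Gaussian field on $\Z^d$ with spectral density $t$. Put $Y=b+W$, and let $b'$ be a conditionally independent copy of $b$ given $Y$.

The field $D=b-b'=(Y-b')-W$ is a difference of two fields with the law of $W$. So it is centred and has spectral density at most $4t$. (This use of two replicas plays the role of the Gaussian domination known for charge symmetric gases \cite{FP}.)

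Since $1/t$ is integrable, $|f(0)|^2\le C\var\sum_zf(z)W_z$ for all finitely supported $f$. By the Cameron--Martin theorem, $W$ and $W+1_{\{0\}}$ have equivalent laws. Bayes' formula and the conditional independence of $b'$ now give
\begin{equation}\label{flip}
0<\mathbb P\big(b_0=1\mid Y,\ b',\ (b_z)_{z\ne0}\big)<1\quad\text{almost surely.}
\end{equation}

\emph{Step 2: a process with a spectral gap which contains $b'$.} Let $u$ have a smooth density supported in a small ball $B_\eta$, and let $U$ be uniform on $[0,1]^d$. They are independent of each other and of the variables in Step 1. Let $\chi$ be a real Schwartz function with $\hat\chi=1$ on $B_1$ and $\hat\chi=0$ outside $B_2$. The vector measure $j(x,v)=v\int_0^1\delta_{x+rv}\,dr$ satisfies $\delta_{x+v}-\delta_x=-\dv j(x,v)$. Put
\[
j_1=\sum_z(1-b'_z)\,j(z,u),\qquad \Theta(z,v)=v\int_0^1[\chi(z-rv)-\chi(z)]\,dr ,
\]
and consider the following equation for a vector field $V$ on $\R^d$:
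\begin{equation}\label{fixed}
V=-\chi*j_1-\mathcal TV,\qquad \mathcal TV(x)=\sum_{z\in\Z^d}\Theta(z,V(x-z)).
\end{equation}

Write $\omega(x)=(1+|x|)^{-d-1}$ and $[V](x)=\max_{|\beta|\le d+3}|\partial^\beta V(x)|$. The function $\Theta(z,\cdot)$ vanishes to second order at $0$, and each of its derivatives is $O(\omega(z)^2)$ on $B_1$. Hence, if $[V],[\tilde V]\le\eps\le1/4$ everywhere,
\begin{equation}\label{contr}
[\mathcal TV-\mathcal T\tilde V](x)\le C\eps\sum_z\omega(z)^2\,[V-\tilde V](x-z).
\end{equation}
Also $[\chi*j_1]\le C\eta$. Fix $\eps$ small, and then $\eta$ small. The contraction principle gives a unique solution of \eqref{fixed} with $[V]\le\eps$. It depends measurably on $(b',u)$, and commutes with lattice translations.

Changing one bit $b'_y$ changes $\chi*j_1$ and its derivatives by $O(\omega(x-y))$. Since $\omega(z)\omega(x-z)\le\omega(x)$, the estimate \eqref{contr} is also a contraction for the norm $\sup_x[V](x)/\omega(x-y)$. Comparing the iterates started from $0$, we see that the two solutions satisfy
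\begin{equation}\label{influence}
[V-\tilde V](x)\le C\omega(x-y).
\end{equation}

Now define
\[
Z'=\sum_z(1-b_z')\,\delta_{z+u}+\sum_{x\in U+\Z^d}\delta_{x+V(x)},\qquad Z=\sum_zb'_z\delta_z+Z' .
\]
With $j_2=\sum_{x\in U+\Z^d}[j(x,V(x))-V(x)\delta_x]$, we have
\[
Z=\delta_{\Z^d}+\delta_{U+\Z^d}-\dv\big(j_1+j_2+V\delta_{U+\Z^d}\big).
\]
On $U+\Z^d$, equation \eqref{fixed} says that $V=-\chi*(j_1+j_2)$. The right side has its spectrum in $\overline{B_2}$. By Poisson summation, the Fourier transform of $V\delta_{U+\Z^d}$ therefore equals $-\hat j_1-\hat j_2$ on $B_1$. So the Fourier transform of $Z-2\,dx$ vanishes on $B_1$, for every realization.

From now on, spectral and pair measures refer to our objects translated by a common independent uniform vector in $[0,1]^d$. We have shown that $\Sigma_Z(B_1)=0$. Each of the three sums that make up $Z$ is uniformly separated. The vector $u$ has a bounded density. Given $(b',u)$, the points $x+V(x)$ have the bounded intensity $J=\det\nabla\big((\mathrm{id}+V)^{-1}\big)$. These facts give $\rp_Z(B_r)\le Cr^d$, so Lemma \ref{average} applies to $Z$. The law of $Z$ does not depend on $t$, since $b'$ is a field of independent fair bits.

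\emph{Step 3: replacing $b'$ by $b$ on $\Z^d$.} The process
\[
Z^*=\sum_zb_z\delta_z+Z'=Z+\sum_zD_z\delta_z
\]
is almost surely simple. By Steps 1 and 2, its spectral measure is at most $4t\,dk$ on $B_1$. We claim that
\begin{equation}\label{cross}
\Sigma_{Z^*}=\Sigma_Z+g\,dk,\qquad |g|\le C\omega,
\end{equation}
with $C$ independent of $t$.

Let $F$ be the density of $\E[Z'\mid b']-\E Z'$, computed before the translation. Since $b$ and $b'$ have the same law, for real $f$ we have
\[
\var Z^*(f)-\var Z(f)=2\,\E[D(f)Z'(f)]=2\,\E\Big[D(f)\int fF\Big].
\]
Thus $\Sigma_{Z^*}-\Sigma_Z$ is twice the real part of the cross spectral measure of $D$ and $F$. The spectral density of $D$ is at most $4$. By the Cauchy--Schwarz inequality, it suffices to show that $F$ has a spectral density bounded by $C\omega^2$.

Up to a deterministic function, $F$ is the sum of $\E[J\mid b']$ and of translates of the density of $u$ with coefficients $1-b'_z$. For $|\beta|\le d+1$, the derivative $\partial^\beta J(x)$ is a smooth function of the derivatives of $V$ of order at most $d+2$ at the point $(\mathrm{id}+V)^{-1}(x)$. By \eqref{influence}, changing $b'_y$ therefore changes $\partial^\beta F(x)$ by at most $C\omega(x-y)$. The Efron--Stein inequality gives
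\[
\var\int f\,\partial^\beta F\le C\sum_{y\in\Z^d}\Big(\int|f(x)|\,\omega(x-y)\,dx\Big)^2\le C\|f\|_2^2 .
\]
Hence $k^{2\beta}\Sigma_F(dk)\le C\,dk$ for all $|\beta|\le d+1$, which proves \eqref{cross}.

\emph{Step 4: the poles.} The poles lie in $\overline{B_K}$ and cannot accumulate. So they form a finite symmetric set $k_1,\dots,k_l$, possibly empty, which does not contain $0$. For some $n$, the even polynomial $P(k)=\prod_i|k-k_i|^{2n}$ makes $P/S$ integrable on $B_K$. Put $t_0=\min(1,S/P)$ on $B_K$ and $t_0=1$ elsewhere. Then $1/t_0$ is locally integrable.

For each $(\lambda,O)$, construct $Z^*$ with $t(k)=t_0(\lambda Ok)$. Let $\Pi_0$ be the average of $\lambda^{-1}OZ^*$ at scale $K$. By Lemma \ref{average} and Step 3, its intensity $\rho_0$ and spectral density $s_0$ satisfy
\[
s_0-\rho_0\in\A,\qquad s_0\le Ct_0\ \text{ on }B_K .
\]

For a pole $k_i$, consider the equation $\sum_{q=1}^5e^{-ik_i\cdot x_q}=0$ for $(x_1,\dots,x_5)\in\R^{5d}$, near a solution whose terms are the five fifth roots of unity. Any two of these roots are linearly independent over $\R$. So the solutions form a manifold on which each projection to a pair $(x_q,x_{q'})$ is a submersion. A smooth probability density on a small piece of this manifold gives a random five-point set. Its Fourier transform vanishes at $k_i$, and its differences $x_q-x_{q'}$, $q\ne q'$, have bounded densities with compact support.

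Let $A$ be the convolution of independent such sets, $n$ for each pole, with $A=\delta_0$ if there are no poles. Then $|\hat A|^2\le CP$, and $\E|\hat A|^2=5^{nl}+\hat h_A$ with $h_A$ bounded and compactly supported. Take $A$ independent of $\Pi_0$, and put $\Pi_1=\Pi_0*A$. This process is simple, with intensity $\rho_1=5^{nl}\rho_0$ and spectral density $s_1=s_0\,\E|\hat A|^2$. Thus $s_1-\rho_1\in\A$. On $B_K$ we have $s_1\le CPt_0\le CS$. Outside $B_K$, $s_1$ is bounded and $S\ge1/2$.

Finally, change $b_0$ in the first half of the average, keeping $Y$, $b'$, the other bits and all auxiliary variables fixed. This inserts or deletes $5^{nl}$ particles inside a deterministic ball $\Lambda$, and has no other effect. By \eqref{flip}, the outside configuration does not determine $N_\Lambda$.
\end{proof}

\noindent\textbf{Small wave vectors}

We next modulate a lattice by a plane wave without creating low harmonics. The particles lie on level sets of the phase of an inner function, a device familiar from Clark measures \cite{Cl} and Fourier quasicrystals \cite{KS}. For other constructions of processes with a spectral gap, see \cite{Bj1}.

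\begin{lemma}\label{low}
Given $R,\eta>0$, there are $\kappa,c,C_2>0$ with the following property. For every integer $m\ge1$ and every even Borel function $\tau:B_R\to[0,cm^2]$, there is a process of intensity $\kappa m$ with a spectral density $s_2$ such that
\[
s_2=\tau\ \text{ on }B_R,\qquad \|(s_2-\kappa m)1_{B_R^c}\|_\A\le C_2m+\eta\sup\tau .
\]
\end{lemma}

\begin{proof}
We will average at a large scale $L\ge\max(R,2)$, so that $L\le\lambda\le2L$. For $0<r<R$ put $N=\lceil L/r\rceil\ge2$ and $T(z)=\sum_{n=0}^N(z/r)^n/n!$. For $|z|\le2$ and $L$ large,
\[
|e^{-z/r}T(z)-1|\le e^{4/r}\frac{(2/r)^{N+1}}{(N+1)!}\le\Big(\frac{2e^{1+4/L}}L\Big)^{N+1}\le\frac1L .
\]
So $T$ has no zeros in this disk, and $\log T(z)=z/r+\sum_{n>N}c_nz^n$ with $c_n$ real and $|c_n|\le2^{1-n}/L$. For $\alpha$ uniform on $[0,2\pi]$ and $x\in\R$, set
\[
\psi(x)=-\pi^{-1}\operatorname{Im}\log T(e^{i(rx+\alpha)}),\qquad\phi(x)=\lambda x+\psi(x).
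\]
Then $\psi'(x)=-\pi^{-1}\sum_{n\ge1}a_n(r)\cos n(rx+\alpha)$, where
\begin{equation}\label{an}
a_1=1,\qquad a_n=0\ \ (2\le n\le N),\qquad|a_n|\le Rn2^{1-n}/L\ \ (n>N).
\end{equation}
Thus $|\psi'|\le1$, and each derivative of $\psi'$ is bounded uniformly in $r$.

For $\theta$ uniform on $[0,1]$, the process $X_\theta=\phi^{-1}(\theta+\Z)$ on $\R$ is translation invariant with intensity $\lambda$. As a distribution,
\[
X_\theta-\phi'\,dx=\sum_{n\ne0}\phi'e^{2\pi in(\phi-\theta)} .
\]
Let $\Xi_{\lambda,r}$ be the spectral measure of this difference. Let $\Xi_{\lambda,0}$ be the same object with $\psi$ replaced by $0$. We have $e^{2\pi i\phi}=e^{2\pi i\lambda x}\,\overline T/T$, and $1/T$ is a convergent power series. So all frequencies of $e^{2\pi i\phi}$ are at least $2\pi\lambda-Nr\ge(2\pi-2)L>R$. The same holds for its positive powers and their derivatives, and the terms with $n<0$ are complex conjugates of these. Hence $\Xi_{\lambda,r}$ vanishes on $[-R,R]$, as does $\Xi_{\lambda,0}$.

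The covariance corresponding to $\Xi_{\lambda,r}$ is the distribution
\[
\sum_{n\ne0}e^{2\pi in\lambda x}\,\E_\alpha\big[\phi'(0)\phi'(x)e^{2\pi in(\psi(x)-\psi(0))}\big].
\]
The expectation is a quadratic polynomial in $\lambda$, and the $j$th derivatives of its coefficients are $O(|n|^j)$. Multiply by $\lambda^{2d-2}$ and integrate against the smooth density of $\lambda$. The $j$th derivative of the $n$th term becomes $O(|n|^j|nx|^{-M})$, for every $M$. On a fixed neighbourhood of $0$ the covariance equals $\lambda\delta_0-\E_\alpha[\phi'(0)\phi'(x)]\,dx$, because $X_\theta$ is uniformly separated. So the integrated covariance is $\E[\lambda^{2d-1}]\delta_0$ plus a Schwartz function, with bounds uniform in $r\in[0,R)$. Consequently
\begin{equation}\label{noise}
\E_\lambda\big[\lambda^{2d-2}(\Xi_{\lambda,r}-\Xi_{\lambda,0})\big]=q_r(\xi)\,d\xi,\qquad|q_r(\xi)|\le C|\xi|^{-d-1}1_{\{|\xi|\ge R\}} .
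\end{equation}

We now pass to $\R^d$. Let $p:\R^d\to[0,1]$ be even, Borel and zero outside $B_R$. Given $(\lambda,O)$, let $e$ be the first column of $O$. Choose $r$ independently with density proportional to $r^{d-1}$ on $(0,R)$, so that $re$ is uniform on $B_R$. With probability $p(re)$ keep $\psi$, and otherwise replace it by $0$. Let $X=X_{\theta_1}\cup\dots\cup X_{\theta_m}$, with one function $\phi$ and independent $\theta_i$. Put
\[
Z_{\lambda,O}=O\bigcup_{x\in X}\{x\}\times\lambda^{-1}(\Z^{d-1}+u_x),
\]
where the $u_x$ are independent and uniform on $[0,1]^{d-1}$. For $d=1$ this is just $OX$. The average of this family has intensity $\kappa m$, where $\kappa=3L^d$.

If $p=0$, then $Z_{\lambda,O}$ consists of $m$ independent copies of $\lambda^{-1}OZ$, where $Z$ is a stack of independently shifted unit lattices. This $Z$ is uniformly separated, and $\Sigma_Z(B_1)=0$ by Poisson summation. By Lemma \ref{average}, the average has spectral density $ms_*$, where $s_*-\kappa$ is a Schwartz function and $s_*=0$ on $B_R$.

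For general $p$, decompose the variance of a linear statistic by conditioning on $X$. The expected conditional variance depends only on the intensity $m\lambda$ of $X$, so it does not depend on $p$. The conditional mean contributes the measure $(2\pi)^{d-1}\lambda^{2d-2}\Sigma_X$, placed on the line $\R e$. Here $\Sigma_X=m\,\Xi_{\lambda,0}$ if $\psi$ was discarded. If it was kept,
\[
\Sigma_X=m\,\Xi_{\lambda,r}+\frac{m^2}{2\pi}\sum_{n\ge1}a_n(r)^2(\delta_{nr}+\delta_{-nr}).
\]
Averaging in polar coordinates and using \eqref{noise}, we obtain the spectral density
\[
s_2(k)=ms_*(k)+mg(k)+cm^2\sum_{n\ge1}n^{-d}a_n(|k|/n)^2\,p(k/n).
\]
Here $g=0$ on $B_R$ and $|g(k)|\le C(1+|k|)^{-d-1}$, and the constants $c,C>0$ do not depend on $m$ or $p$.

Take $p=\tau/(cm^2)$ on $B_R$. The term $n=1$ is then $\tau$. By \eqref{an}, a term with $n\ge2$ vanishes unless $L<|k|<nR$. Together these terms are at most $C(R)L^{-2}(1+|k|)^{-d-1}\sup\tau$. Choosing $L$ large in terms of $R$ and $\eta$ finishes the proof.
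\end{proof}

\noindent\textbf{Large wave vectors}

Let $\sigma_a$ be the structure factor of the average of the lattices $\lambda^{-1}O(\Z^d+U)$ at scale $a$. By Lemma \ref{average}, $\sigma_a-1$ is a Schwartz function and $\sigma_a=0$ on $B_a$. Also $\sigma_a(k)=\sigma_1(k/a)$.

\begin{lemma}\label{high}
Given $B,c_0>0$, there is $n_0$ with the following property. If $n\ge n_0$, $a\in[K,2K]$, $\|f\|_\A\le B$ and $1+f\ge c_0$, then there is a process with intensity $\rho_3=3a^d2^n$ and spectral density $\rho_3\sigma_a(1+f)$.
\end{lemma}

\begin{proof}
Write $f=\hat h_1+h_2$ with $\|h_1\|_*+\|h_2\|_*\le2B$. Let $\Gamma=\lambda^{-1}O\Z^d$ and $\Gamma^*=2\pi\lambda O\Z^d$. The numbers $f(\ell)$, $\ell\in\Gamma^*$, are the Fourier coefficients of the function
\[
\lambda^{-d}\sum_{z\in\Gamma}h_1(x+z)+\sum_{\ell\in\Gamma^*}h_2(\ell)e^{i\ell\cdot x}
\]
on $\R^d/\Gamma$. This function is bounded in terms of $B$, $K$ and $d$. In particular $\sum_\ell f(\ell)^2\le C$.

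Put $f_n=(1+f)^{1/n}-1$. Then $|f_n-f/n|\le Cf^2/n$. So the function with Fourier series $\sum_{\ell\ne0}f_n(\ell)e^{i\ell\cdot x}$ is bounded by $C/n$. For $n\ge n_0$, adding $1$ to it gives a probability density on $\R^d/\Gamma$ with respect to normalized Haar measure.

Let $v_1,\dots,v_n$ be independent samples from this density, and let $A=(\delta_0+\delta_{v_1})*\dots*(\delta_0+\delta_{v_n})$. Its $2^n$ points are almost surely distinct modulo $\Gamma$, and for $\ell\in\Gamma^*\setminus\{0\}$,
\[
\E|\hat A(\ell)|^2=(2+2f_n(\ell))^n=2^n(1+f(\ell)).
\]
Convolving the uniformly translated lattice $\Gamma$ with $A$ therefore multiplies its intensity by $2^n$ and its spectral measure by $2^n(1+f)$. The average at scale $a$ is the required process.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}}

Let $M=\sup\sigma_1$. Choose $R\ge K$ such that $\sigma_a\ge1/2$ outside $B_R$ for all $a\in[K,2K]$. Take $\Pi_1$ from Lemma \ref{seed}. Apply Lemma \ref{low} with $\eta=1/(16\sup S)$, and put $\delta=1/(16(\kappa+C_2))$. For large $\rho$ set
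\[
m=\lfloor\delta\rho\rfloor,\qquad\rho_3=\rho-\rho_1-\kappa m\in[\rho/2,\rho].
\]
Write $\rho_3=3a^d2^n$ with $a\in[K,2K]$. Then $n\to\infty$ as $\rho\to\infty$. We may assume that $\rho\ge4C_1$, so that $\rho S-s_1\ge\frac34\rho S$.

On $B_R$ define
\[
\tau=\rho S-s_1-\frac{\rho_3\sigma_a}{4M}.
\]
Since $\sigma_a$ vanishes on $B_K$, we have $\sigma_a/(4M)\le S/2$. Hence $0\le\tau\le\rho S$, and this is at most $cm^2$ for large $\rho$. Let $\Pi_2$ be the process given by Lemma \ref{low}. Outside $B_R$ its spectral density satisfies $s_2\le(\kappa+C_2)m+\eta\rho\sup S\le\rho/8$.

Define $f$ by
\[
1+f=\frac1{4M}\ \text{ on }B_R,\qquad 1+f=\frac{\rho S-s_1-s_2}{\rho_3\sigma_a}\ \text{ outside }B_R .
\]
The last numerator is at least $3\rho/8-\rho/8=\rho/4$, so $1+f\ge1/(4M)$ everywhere. The function
\[
f_0=\rho_3^{-1}\big[\rho\hat h-(s_1-\rho_1)-(s_2-\kappa m)1_{B_R^c}\big]
\]
is bounded in $\A$, uniformly in $\rho$. The difference $f-f_0$ is uniformly bounded on $B_R$. Outside $B_R$ it equals $(1+f_0)(\sigma_a^{-1}-1)$, which decays rapidly, again uniformly. So $\|f\|_\A$ stays bounded as $\rho\to\infty$. For large $\rho$, Lemma \ref{high} gives a process $\Pi_3$ with intensity $\rho_3$ and spectral density $\rho_3\sigma_a(1+f)=\rho S-s_1-s_2$.

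Let $\Pi$ be the independent superposition of $\Pi_1$, $\Pi_2$ and $\Pi_3$. It is simple, with intensity $\rho$ and spectral density $\rho S$. Thus $\rt=\rho h$. If $\Pi$ were number rigid, the number of points of $\Pi_1$ in $\Lambda$ would be a function of $\Pi_1\setminus\Lambda$, $\Pi_2$ and $\Pi_3$. By independence it would be a function of $\Pi_1\setminus\Lambda$ alone, contrary to Lemma \ref{seed}. \qed

\begin{remark}\label{exist}
\textup{The hypotheses on the poles were used only to construct $\Pi_1$. Taking $\Pi_1$ empty gives a process with the structure factor of Remark \ref{nonlinear}.}
\end{remark}

\section{Concluding remarks}

Theorem \ref{t2} applies to $S(k)=1-e^{-|k|^\alpha}$ when $0<\alpha\le2$ and $\alpha<d$. Here $-h$ is a stable density, so $h(x)=O(|x|^{-d-\alpha})$. The resulting processes are superhomogeneous and not number rigid. Hence the decay exponents $2$ and $4$ in Corollary \ref{cor}(i) cannot be lowered. For $d\ge3$ the choice $\alpha=2$ agrees with the observation of \cite{GL} that superhomogeneity and fast decay are not enough. Nevertheless, pair correlation criteria exist in these dimensions, and Theorems \ref{t1} and \ref{t2} describe all of them when $\|h\|_*<\infty$.

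Our equivalence ranges over all intensities and all translation invariant processes. At a fixed low intensity a structure factor may not be realizable at all \cite{KLS}, and we do not claim that the criterion is necessary there. Also, the examples in Theorem \ref{t2} are not ergodic, because they involve a global random scale and rotation. We leave open whether they can be made ergodic while keeping the pair correlation exact. Neither restriction affects Theorem \ref{t1}.

\end{document}
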